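\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\set}[2]{\{ \, #1 \mid #2 \, \}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\And}{\mathop{\&}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\tg}{\mathtt{g}}
\newcommand{\tp}{\mathtt{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Prob}{\mathrm{Pr}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\begin{document}
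\sloppy

\title{The nonterminal hierarchies of conjunctive and Boolean grammars are strict}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gruska (``On a classification of context-free languages'', \emph{Kybernetika}, 1967)
proved that each additional nonterminal symbol increases the power of context-free grammars.
For grammars with Boolean operations,
Okhotin (``Nine open problems for conjunctive and Boolean grammars'', \emph{Bull.\ EATCS}, 2007)
asked whether some fixed number of nonterminal symbols
is enough for all languages in the family.
This paper answers the question in the negative.
For every $t$, a language over a two-symbol alphabet is constructed
that has a conjunctive grammar with $t$ nonterminal symbols,
whereas every conjunctive or Boolean grammar for it
needs $\Omega(t)$ nonterminal symbols,
regardless of the number and the length of its rules.
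It is then shown that, for every $k \geqslant 1$,
grammars with $k+1$ nonterminal symbols are strictly more powerful than grammars with $k$,
both in the conjunctive and in the Boolean case.
The lower bound combines a correlation estimate in the style of communication complexity
with an entropy argument.
\end{abstract}

\section{Introduction}

\emph{Conjunctive grammars}~\cite{Conjunctive}
are context-free grammars in which a rule may impose several conditions on the same substring.
\emph{Boolean grammars}~\cite{Boolean} also allow these conditions to be negated, so that a rule
\begin{equation*}
	A \to BC \And DE \And \lnot FG
\end{equation*}
applies to the strings that split as $BC$ and as $DE$, but not as $FG$.
These grammars describe many languages that are not context-free,
and can still be parsed in cubic time; see the survey~\cite{Survey}.

The number of nonterminal symbols in a grammar
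is the number of notions it defines by simultaneous recursion.
For context-free grammars, Gruska~\cite{Gruska} proved
that this measure induces an infinite strict hierarchy.
Conjunction changes the picture,
since several languages can be packed into one and then separated by intersections.
Indeed, Okhotin~\cite{LinearNonterminals} showed
that every \emph{linear} conjunctive grammar
has an equivalent one with only two nonterminal symbols.
Whether some constant number is likewise sufficient for all Boolean grammars
is one of the nine open problems on these grammars
that he posed in 2007~\cite{NineProblems}.
The same question has been open for conjunctive grammars.

The known separations concern the lowest levels.
Okhotin and Rondogiannis~\cite{OkhotinRondogiannis} proved
that a conjunctive grammar with one nonterminal symbol
cannot describe a unary language of superexponential growth,
whereas unrestricted conjunctive grammars can~\cite{JezOkhotinGrowth}.
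For \emph{unambiguous} conjunctive grammars,
Je\.z and Okhotin~\cite{JezOkhotinUnambiguous}
separated one nonterminal symbol from two, and two from three.
In the opposite direction, they showed that every unary conjunctive grammar
can be encoded in a single nonterminal symbol,
at the price of modifying the language~\cite{JezOkhotinOne}.

The obstacle to a general lower bound
is that the rules are not restricted in any way.
A grammar with $k$ nonterminal symbols records only $k$ bits about each substring,
but it may compute them from arbitrarily many concatenations of arbitrary length.
A proof therefore has to be sensitive to the number of bits recorded,
and insensitive to the number of concatenations tested.

This paper gives such a proof,
and shows that both hierarchies are strict at every level, already over a two-symbol alphabet.
The witness languages $M_1, M_2, \ldots$ are defined in Section~\ref{section_witness}.
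They are assembled from languages that reduce, by a homomorphism,
to languages with one nonterminal symbol,
and so each $M_t$ needs at most one nonterminal symbol more than its predecessor.
Section~\ref{section_test} describes the strings on which they are tested.
Such a string stores several tables of very different sizes,
and has a hidden bit for each table, a \emph{switch},
which tells whether the table is in use.
In Section~\ref{section_switches}, it is proved that the concatenations
splitting the string far from its ends learn almost nothing about a switch.
Hence they would have to transmit all tables at once, which exceeds their capacity.
Some table must then be transmitted by the nonterminal symbols,
and in Section~\ref{section_bound} this yields a lower bound linear in $t$.
The hierarchy theorem follows in Section~\ref{section_hierarchy}.

Several ideas are taken from earlier work.
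Counting the information that passes from a substring to its two-sided extensions
is Terrier's~\cite{Terrier} method for one-way cellular automata.
The correlation estimate uses the Cauchy--Schwarz argument
of Babai, Nisan and Szegedy~\cite{BNS}
and the approximation of disjunction by Chebyshev polynomials~\cite{NisanSzegedy},
which Lokam~\cite{Lokam} applied to unions of rectangles.
The averaging over scales is in the spirit of the chronogram method of Fredman and Saks~\cite{FredmanSaks},
and the final telescoping sum of entropies
follows the lower bound for priority encoding by Albanese et al.~\cite{PET}.
The required forms of these arguments are proved below.

\section{Conjunctive and Boolean grammars}\label{section_grammars}

\begin{definition}[Okhotin~\cite{Conjunctive,Boolean}]
A Boolean grammar $G=(\Sigma, N, R, S)$ has an alphabet $\Sigma$,
a finite set of nonterminal symbols $N$, an initial symbol $S \in N$,
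and a finite set $R$ of rules
\begin{equation*}
	A \to \alpha_1 \And \ldots \And \alpha_m \And \lnot\beta_1 \And \ldots \And \lnot\beta_{m'},
\end{equation*}
where $A \in N$, $m+m' \geqslant 1$ and $\alpha_i, \beta_i \in (\Sigma \cup N)^*$.
The strings $\alpha_i$ and $\beta_i$ are called conjuncts.
A grammar is conjunctive if $m'=0$ in every rule.
\end{definition}

A grammar is read as a system of language equations, one for each $A \in N$,
with the union taken over all rules for $A$.
\begin{equation*}
	A = \bigcup \big( \alpha_1 \cap \ldots \cap \alpha_m \cap
		\overline{\beta_1} \cap \ldots \cap \overline{\beta_{m'}} \big)
\end{equation*}
For a conjunctive grammar, the least solution is taken.
For a Boolean grammar, the solution is required to be \emph{strongly unique}:
for every finite language $M$ closed under taking substrings,
the system has exactly one solution in subsets of $M$
once its right-hand sides are intersected with $M$.
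In both cases, $L(A)$ denotes the component of the solution for $A$.
The notation extends to terminal symbols and to concatenations,
and the language of the grammar is $L(S)$.

The \emph{profile} of a string $w$ is the set $\set{A \in N}{w \in L(A)}$.
A \emph{partition} of $w$ by a conjunct $X_1 \ldots X_m$
is a factorization $w=w_1 \ldots w_m$ with $w_i \in L(X_i)$ for all $i$.
Its \emph{cuts} are the boundaries between consecutive factors.
A partition is \emph{proper} if no factor $w_i$ with $X_i \in N$ is the whole of $w$.

\begin{lemma}\label{profile_lemma}
For a fixed conjunctive or Boolean grammar,
the profile of a non-empty string $w$ is determined
by the set of conjuncts by which $w$ has a proper partition.
\end{lemma}
\begin{proof}
Give all proper substrings of $w$ their true profiles,
and let a Boolean unknown $b_A$ stand for $w \in L(A)$.
Then $w$ belongs to a conjunct if and only if either it has a proper partition by it,
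or the conjunct is of the form $\gamma A \gamma'$, with $\epsilon \in L(\gamma\gamma')$ and $b_A=1$.
The language equations thus become a system of Boolean equations,
which depends only on the grammar and on the given set of conjuncts.
The profile of $w$ is the least solution of this system in the conjunctive case,
and its only solution in the Boolean case.
\end{proof}

This is the only property of the semantics used in the lower bound.
It also holds for the naturally reachable solutions of Boolean grammars~\cite{Boolean},
where the profile is obtained by iterating the same Boolean system.

\section{The witness languages}\label{section_witness}

Let $\Sigma=\{0,\ 1,\ \ta,\ \tc,\ \tg,\ [,\ ],\ \#,\ \$\}$.
For $s \geqslant 1$, let $K_s$ be the language of the following conjunctive grammar $G_s$,
with the initial symbol $S$.
Here $x,y,e,f,f'$ range over $\{0,1\}$,
and the subscripts of $P$ are computed modulo~2.
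\begin{align*}
	U &\to \sigma \ | \ U\sigma && (\sigma \in \Sigma) \\
	T &\to \ta \ | \ T[T] \\
	D &\to \tg \ | \ D0 \ | \ D1 \ | \ D\tc \\
	B &\to T\tg \ | \ B\tg \ | \ DB0 \ | \ DB1 \\
	P_0 &\to \$ U \$ \\
	P_e &\to \sigma P_e \sigma && (\sigma \in \{\ta,\ \tg,\ [,\ ]\}) \\
	P_{e+1} &\to \tc P_e \tc \\
	P_{e+xy(f+f')} &\to x P_e y \And U P_f B \And U P_{f'} B y \\
	C &\to \tg U \ | \ [T]C0 \ | \ ]C1 \\
	E &\to U\# \ | \ 0E0 \ | \ 1E1 \\
	F &\to \# U \$ \ | \ \ta F \sigma && (\sigma \in \Sigma) \\
	A &\to U P_1 \And E \tc^s F \\
	S &\to AC
\end{align*}
The purpose of these rules is explained in the next section.
The present section combines $K_1, \ldots, K_t$ into one language,
spending a single nonterminal symbol on each.

\begin{theorem}\label{witness_theorem}
There exist languages $M_1, M_2, \ldots \subseteq \{0,1\}^+$,
a string $\bb \in \{0,1\}^4$,
and a homomorphism $\psi$ that maps the symbols of $\Sigma$
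to distinct binary strings of length $576$, with the following properties.
\begin{enumerate}
\item
	For all $1 \leqslant s \leqslant t$ and $w \in \Sigma^+$,
	the string $\psi(w)\bb^{t-s}$ is in $M_t$ if and only if $w \in K_s$.
\item
	The language $M_1$ has a grammar with one nonterminal symbol,
	which is valid both as a conjunctive and as a Boolean grammar.
	If $M_{t-1}$ has a conjunctive (Boolean) grammar with $k$ nonterminal symbols,
	then $M_t$ has a conjunctive (Boolean) grammar with $k+1$.
\end{enumerate}
\end{theorem}

The main step is to encode the name of a nonterminal symbol in the amount of padding around a string.
This is a two-sided variant of the unary encoding by Je\.z and Okhotin~\cite{JezOkhotinOne}.
Let $\tp$ be a new symbol, and define a homomorphism $h$ by $h(\sigma)=\tp^{11}\sigma\tp^{132}$.

\begin{lemma}\label{one_nonterminal_lemma}
For every $s$, there is a conjunctive grammar $\widehat{G}_s$ with one nonterminal symbol $S_s$,
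in which every conjunct ends with $\tp$,
such that $K_s=h^{-1}(L(S_s))$.
\end{lemma}
\begin{proof}
Number the symbols $U,T,D,B,P_0,P_1,C,E,F,A,S$ from 1 to 11, in this order.
Let $\iota(X)$ be the number of $X$, with $\iota(\sigma)=0$ for $\sigma \in \Sigma$.
By inspection, each conjunct $X_1 \ldots X_m$ in a rule of $G_s$ for $X$
satisfies $\iota(X_1) \leqslant \iota(X)$ and $\iota(X_m) < \iota(X)$,
and either $m \geqslant 2$, or the conjunct is a single terminal symbol.
Replace this conjunct with
\begin{equation*}
	\tp^{\iota(X)-\iota(X_1)} \,
	\widehat{X}_1 \tp^{e_1} \widehat{X}_2 \ldots \tp^{e_{m-1}} \widehat{X}_m \,
	\tp^{12(\iota(X)-\iota(X_m))},
\end{equation*}
where $e_i=143-12\iota(X_i)-\iota(X_{i+1}) \geqslant 0$,
and $\widehat{X}_i$ is $X_i$ for a terminal symbol and $S_s$ otherwise.
All resulting rules are made rules for $S_s$.

Call a string \emph{well-spaced} if it contains a symbol from $\Sigma$,
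and every two consecutive symbols from $\Sigma$ are separated by exactly $\tp^{143}$.
For $w \in \Sigma^+$, let $\langle w \rangle_i$ be the well-spaced string that spells $w$,
with $i$ symbols $\tp$ in the beginning and $12i$ in the end.
It is claimed that a well-spaced string is in $L(S_s)$ if and only if
it equals $\langle w \rangle_{\iota(X)}$ for a nonterminal symbol $X$ of $G_s$ and for some $w \in L(X)$.

Substituting $\langle w_i \rangle_{\iota(X_i)}$ for each $\widehat{X}_i$ in the new conjunct
gives $\langle w_1 \ldots w_m \rangle_{\iota(X)}$.
This proves the ``if'' part, by induction on the derivation in $G_s$.

The converse is proved by induction on the length of the string.
Let a well-spaced string be obtained by the image of a rule for $X$,
and consider its partition by any of the conjuncts of that rule.
Every string in $L(S_s)$ contains a symbol from $\Sigma$,
and so the factor for each $\widehat{X}_i$ is well-spaced.
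By the induction hypothesis, it equals $\langle w_i \rangle_{\iota(Y_i)}$ with $w_i \in L(Y_i)$,
where $Y_i=X_i$ if $X_i$ is terminal, and $Y_i$ is nonterminal otherwise.
The gap between two neighbouring factors gives the equation
\begin{equation*}
	12\iota(Y_i)+\iota(Y_{i+1}) = 12\iota(X_i)+\iota(X_{i+1}).
\end{equation*}
All values of $\iota$ are less than 12, and hence $Y_i=X_i$ for all $i$.
The string is therefore $\langle w \rangle_{\iota(X)}$, with $w \in L(X_1 \ldots X_m)$.
This holds for every conjunct of the rule, and so $w \in L(X)$.

It remains to note that $h(w)=\langle w \rangle_{11}$ and $\iota(S)=11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{witness_theorem}]
Take the rules of $\widehat{G}_1, \ldots, \widehat{G}_t$,
and add the rules $S_s \to S_{s-1}\tb$ for $2 \leqslant s \leqslant t$, where $\tb$ is a new symbol.
This does not affect the strings without $\tb$,
whereas a string ending with $\tb$ can be obtained only by an added rule.
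Thus $h(w)\tb^{t-s} \in L(S_t)$ if and only if $w \in K_s$.

Let $\varphi$ map the eleven symbols of $\Sigma \cup \{\tp,\tb\}$ to distinct strings in $\{0,1\}^4$.
Define $M_t=\varphi(L(S_t))$, $\bb=\varphi(\tb)$ and $\psi(w)=\varphi(h(w))$.
The first property follows.

For the second property, apply $\varphi$ to the terminal symbols in the rules for $S_t$,
and add these rules to any grammar for $M_{t-1}$, with its initial symbol in place of $S_{t-1}$.
For $t=1$, use these rules alone.
Every added conjunct contains a terminal symbol,
so the new equation determines the membership of each string from that of its proper substrings.
It therefore has a unique solution, also on every finite set closed under substrings.
Since $\varphi$ is injective, it commutes with union, intersection and concatenation,
and this solution is $M_t$.
\end{proof}

\section{Strings with keys and tables}\label{section_test}

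Fix $t \geqslant 1$ and $r \geqslant 2$, and let
\begin{equation*}
	J=\{20, 20^2, \ldots, 20^r\}, \qquad n=20^{r+1}, \qquad d=2^\ell.
\end{equation*}
All asymptotic notation refers to $\ell \to \infty$.
The implied constants may depend on $t$, on $r$ and on the grammar under consideration.
The strings defined in this section encode the following data.
\begin{itemize}
\item
	For each \emph{level} $j \in \{1, \ldots, n\}$, two \emph{keys} $x_j, y_j \in \{0,1\}^{d^j}$.
\item
	For each $j \in J$, a \emph{table} of $t d^{3j}$ bits,
	\begin{equation*}
		\tau_j \colon \{0,1\}^{2j\ell} \times \{1, \ldots, t\} \times \{0,1\}^{j\ell} \to \{0,1\}.
	\end{equation*}
\end{itemize}

The positions in each key are divided into \emph{groups} of $d$ consecutive positions.
For $j<n$, the \emph{children} of a position $i$ of level $j$
are the positions of level $j+1$ in the $i$-th group from the end.
Define the following bits, with all arithmetic modulo~2.
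\begin{align*}
	\xi_n[i] &= x_n[i] \, y_n[i] \\
	\xi_j[i] &= x_j[i] \, y_j[i] \sum_{i' \text{ child of } i} \xi_{j+1}[i'] && (j<n) \\
	\omega_j &= \sum_{m=j}^n \sum_{i=1}^{d^m} \xi_m[i]
\end{align*}
The bit $\omega_j$ is the \emph{switch} of level $j$.
It depends only on the keys of levels $j, \ldots, n$.

Complete binary trees are written as $\theta_0=\ta$ and $\theta_{p+1}=\theta_p[\theta_p]$,
so that $|\theta_p|=3 \cdot 2^p-2$.
The symbols $\ta$ in $\theta_p$ are its \emph{leaves}.
They have addresses $v \in \{0,1\}^p$, in the lexicographic order from left to right.
The part of $\theta_p$ after the leaf $v_1 \ldots v_p$
consists of $p$ pieces, which correspond to $v_p, \ldots, v_1$, in this order.
The piece for a bit 0 is a tree in brackets, and the piece for a bit 1 is a single closing bracket.

\begin{example}
In $\theta_2=\ta[\ta][\ta[\ta]]$, the second leaf has the address $01$.
It is followed by a closing bracket, which stands for the bit $1$,
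and then by $[\ta[\ta]]$, which stands for the bit $0$.
\end{example}

Let $\widetilde{y}_j$ be the key $y_j$ with a symbol $\tg$ inserted in the beginning of each group, and let
\begin{equation*}
	\Lambda(y) = (\tg\tc)^{d^n} \ta \cdot
		\widetilde{y}_n \theta_{n\ell} \cdot
		\widetilde{y}_{n-1} \theta_{(n-1)\ell} \cdot \ldots \cdot
		\widetilde{y}_1 \theta_{\ell}.
\end{equation*}
The string $\Lambda(x)$ is defined in the same way.
Let $z_j(v)$ be the position in $\Lambda(y)$ of the leaf $v$ of $\theta_{j\ell}$;
it does not depend on the keys.
For every $j \in J$ and every triple with $\tau_j(u,s,v)=1$, form the \emph{record}
\begin{equation*}
	\# \, u^R \, \tc^s \, \ta^{z_j(v)} \, \#,
\end{equation*}
where $u^R$ is the reversal of $u$.
Let $\Delta$ be the concatenation of all records, in a fixed order, followed by one more $\#$.
There are $O(d^{0.15n})$ records of length $O(d^n)$, and hence $|\Delta|=O(d^{1.15n})$.
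Finally, let
\begin{equation*}
	W = \Lambda(x)^R \, \$ \Delta \$ \, \Lambda(y).
\end{equation*}

\begin{lemma}\label{lookup_lemma}
Let $u \in \{0,1\}^{2n\ell}$, $v \in \{0,1\}^{n\ell}$ and $1 \leqslant s \leqslant t$.
Then $uWv \in K_s$ if and only if there is $j \in J$ with $\omega_j=1$ and $\tau_j(u',s,v')=1$,
where $u'$ is the prefix of $u$ of length $2j\ell$,
and $v'$ is the suffix of $v$ of length $j\ell$.
\end{lemma}
\begin{proof}
\emph{The symbols $P_0$ and $P_1$ compute the switches.}
There are exactly two symbols $\$$ in $uWv$.
Every rule for $P_0$ or $P_1$, except $P_0 \to \$U\$$,
has a conjunct that adds one symbol on each side.
Hence every substring in $L(P_0) \cup L(P_1)$
is $\$\Delta\$$ extended by the same number of symbols $z$ on both sides.

Give each symbol of $\Lambda(y)$ a weight:
1 for $\tc$, $\xi_j[i]$ for the $i$-th bit of $y_j$, and 0 for all others.
Let $\pi(z)$ be the total weight of the first $z$ symbols, modulo~2.
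It is proved by induction on $z \leqslant |\Lambda(y)|$
that the extension by $z$ symbols is in $L(P_e)$ if and only if $e=\pi(z)$.
This is immediate if $z=0$, or if the $z$-th symbol is not a bit.

Otherwise, the outermost symbols are $x_j[i]$ and $y_j[i]$, for some $j$ and $i$.
A string in $L(B)$ consists of some number of strings from $L(D)$,
then a string from $L(T)$, then $\tg$,
and then a string over $\{0,1,\tg\}$ with as many bits as there were strings from $L(D)$.
Consider the $i$-th group from the end of $\widetilde{y}_{j+1}$, including its $\tg$;
for $j=n$, consider the $i$-th pair $\tg\tc$ from the end instead.
In a partition by $UP_fB$, the factor for $B$ must begin where this group begins, and it can begin there.
In a partition by $UP_{f'}By$, it can begin right after this group.
It must do so, unless $i=1$, in which case it begins within the tree following the group,
where all weights are zero.
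By the induction hypothesis, the rule applies exactly for $e=\pi(z-1)$
and for one pair $(f,f')$, whose sum is the weight of the group.
Then $e+x_j[i]y_j[i](f+f')=\pi(z-1)+\xi_j[i]=\pi(z)$, as required.

Since $d^n$ is even, $\pi(z)=\omega_j$ at all positions of $\theta_{j\ell}$.

\emph{The conjunct $E\tc^sF$ selects a record.}
The languages of $E$ and $F$ are
\begin{align*}
	L(E) &= \set{w w' \# w^R}{w \in \{0,1\}^*, \: w' \in \Sigma^+}, \\
	L(F) &= \set{\ta^z \# w' \$ w''}{z \geqslant 0, \: w' \in \Sigma^+, \: w'' \in \Sigma^z}.
\end{align*}
In a partition of a prefix of $uWv$ by $E\tc^sF$,
the block $\tc^s$ lies between two symbols $\#$, and is not adjacent to another $\tc$.
It is therefore the entire block of symbols $\tc$ in some record.
It follows that a prefix is in $L(E\tc^sF)$ if and only if
it ends at a leaf $v''$ of some tree $\theta_{j\ell}$, with $j \in J$ and $\tau_j(u',s,v'')=1$,
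where $u'$ is the prefix of $u$ of length $2j\ell$.
By the first part, such a prefix is in $L(A)$ if and only if $\omega_j=1$.

\emph{The symbol $C$ checks the address.}
The rest of the string begins with the pieces for the bits of $v''$, from the last bit to the first,
followed by $\tg$.
The brackets in each string from $L(T)$ are balanced,
so the rules for $C$ can consume these pieces in only one way,
matching them to the last bits of $v$.
Thus the rest of the string is in $L(C)$ if and only if $v''$ is a suffix of $v$.
The lemma now follows from the rule $S \to AC$.
\end{proof}

\section{Deep cuts do not reveal the switches}\label{section_switches}

Let $G$ be any conjunctive or Boolean grammar over $\{0,1\}$.
For $1 \leqslant j \leqslant n$, the \emph{core} $W_j$ is the part of $W$
strictly between $\widetilde{x}_j^R$ and $\widetilde{y}_j$.
The cores are nested, and $W_n$ is the innermost.

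\begin{definition}
A query is a triple $q=(\lambda,\gamma,\rho)$,
where $\lambda,\rho \in \{0,1\}^*$ and $\gamma$ is a conjunct of $G$.
Its answer at level $j$, denoted by $Q_j(q)$, is $1$
if $\lambda\psi(W)\rho$ has a partition by $\gamma$ with a cut in $\psi(W_j)$, endpoints included,
and is $0$ otherwise.
\end{definition}

Note that $Q_1(q) \geqslant Q_2(q) \geqslant \ldots \geqslant Q_n(q)$.

Choose all bits of all keys and tables uniformly and independently.
Let $\Prob_0$ be this distribution conditioned on $\omega_i=0$ for all $i \in J$.
For $j \in J$, let $\Prob_j$ be the distribution conditioned on $\omega_j=1$
and $\omega_i=0$ for all $i \in J \setminus \{j\}$.
It is shown below that each of these conditions has probability $2^{-r}+o(1)$.
They involve only the keys, and so the tables remain uniform and independent.

\begin{theorem}\label{switch_theorem}
Let $j \in J$ and $j \leqslant m \leqslant n$.
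For every set of at most $d^{m/5}$ queries,
the joint distributions of all tables and of the answers $Q_m(q)$ to these queries
under $\Prob_0$ and under $\Prob_j$
are at total variation distance $o(1)$, uniformly in the set of queries.
\end{theorem}

The reason is that a cut in a core $W_i$ separates $x_i$ from $y_i$.
The answers are first approximated by combinations of products that respect such separations,
and these combinations are shown not to correlate with the switches.

\begin{definition}
For a constant $c>0$, the classes $\cF_j(c)$ of real functions of the keys are defined as follows.
The class $\cF_{n+1}(c)$ contains only the constant $1$.
For $j \leqslant n$, a function $\Phi$ is in $\cF_j(c)$ if $|\Phi| \leqslant 1$ and
\begin{equation*}
	\Phi=\sum_i a_i f_i g_i \Phi_i,
	\qquad \text{with} \quad
	\sum_i |a_i| \leqslant 2^{c d^{0.95 j}},
\end{equation*}
where $a_i$ are real numbers, $|f_i|, |g_i| \leqslant 1$,
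the function $f_i$ does not depend on $y_j$,
the function $g_i$ does not depend on $x_j$,
and $\Phi_i \in \cF_{j+1}(c)$.
\end{definition}

Directly from the definition, $\cF_{j+1}(c) \subseteq \cF_j(c)$,
and $\cF_j(c)$ is closed under multiplication by $\pm 1$-valued functions that do not depend on $y_j$.
By downward induction on $j$,
the class $\cF_j(c)$ is closed under substituting constants for keys,
and a product of functions from $\cF_j(c)$ and $\cF_j(c')$ is in $\cF_j(c+c')$.

For a set $Z$ of positions of level $j$, let $\chi_{j,Z}=(-1)^{\sum_{i \in Z} \xi_j[i]}$.

\begin{lemma}\label{correlation_lemma}
Fix $1 \leqslant j \leqslant n$ and constants $c,\delta>0$.
For uniformly random keys,
\begin{equation*}
	\big| \Ex [\chi_{j,Z} \, \Phi] \big| \leqslant 2^{-\Omega(d^j)},
\end{equation*}
uniformly over all $\Phi \in \cF_j(c)$ and all $Z$ with $|Z| \geqslant \delta d^j$.
\end{lemma}
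\begin{proof}
The proof is by downward induction on $j$, for all $c$ and $\delta$ at once.
The absolute values of the coefficients in the expansion of $\Phi$ add up to $2^{o(d^j)}$.
Hence it is enough to prove the estimate for one summand $fg\Phi'$, with $\Phi' \in \cF_{j+1}(c)$.

Write $\Theta(x,y)$ for the function $\chi_{j,Z}\Phi'$ with $x_j=x$ and $y_j=y$.
Once the keys of all other levels are fixed, $f$ depends only on $x$, and $g$ only on $y$.
Two applications of the Cauchy--Schwarz inequality remove $f$ and $g$.
Together with Jensen's inequality over the other keys, they give
\begin{equation}\label{eq_box}
	\big|\Ex[\chi_{j,Z} f g \Phi']\big|^4 \leqslant
	\Ex\big[\Theta(x,y)\,\Theta(x',y)\,\Theta(x,y')\,\Theta(x',y')\big],
\end{equation}
where $x,x',y,y'$ and the other keys are uniform and independent.
Let
\begin{equation*}
	Z_0=\set{i \in Z}{x[i] \neq x'[i] \text{ and } y[i] \neq y'[i]}.
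\end{equation*}
Each element of $Z$ belongs to $Z_0$ independently, with probability $\frac14$.
For $i \in Z$, the sum of the four values of $x_j[i]y_j[i]$ is $(x[i]+x'[i])(y[i]+y'[i])$,
which is odd exactly when $i \in Z_0$.

\begin{description}
\item[Base case, $j=n$.]
Here $\Phi'=1$, and the product in~\eqref{eq_box} equals $(-1)^{|Z_0|}$.
Its expectation is $2^{-|Z|}$.

\item[Induction step, $j<n$.]
For fixed $x,x',y,y'$, the product in~\eqref{eq_box} equals $\chi_{j+1,Z'}\Phi''$,
where $Z'$ is the set of all children of the positions in $Z_0$, and $\Phi'' \in \cF_{j+1}(4c)$.
By the Chernoff bound, $|Z'|=d\,|Z_0| \geqslant \frac{\delta}{8} d^{j+1}$,
except with probability $2^{-\Omega(d^j)}$.
When this inequality holds, the expectation over the other keys
is at most $2^{-\Omega(d^{j+1})}$, by the induction hypothesis.
When it fails, the expectation is at most 1.
The right-hand side of~\eqref{eq_box} is thus at most $2^{-\Omega(d^j)}$.
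\qedhere
\end{description}
\end{proof}

The next lemma is the standard approximation of disjunction~\cite{NisanSzegedy},
with a bound on the coefficients.

\begin{lemma}\label{chebyshev_lemma}
For all integers $e,\nu \geqslant 1$, there is a multilinear polynomial $p$ in $e$ variables
that equals $1$ at the zero vector,
takes values in $[0,4^{-\nu}]$ on the rest of $\{0,1\}^e$,
and has the sum of absolute values of its coefficients
at most $(2e+1)^{2\nu\lceil\sqrt{e}\rceil}$.
\end{lemma}
\begin{proof}
Let $\mathsf{T}$ be the Chebyshev polynomial of degree $b=\lceil\sqrt{e}\rceil$.
Then $|\mathsf{T}| \leqslant 1$ on $[-1,1]$,
and $\mathsf{T}(1+\frac1e) \geqslant 1+\frac{b^2}{e} \geqslant 2$.
With $z$ standing for the sum of the variables, let $p$ be the multilinear form of
\begin{equation*}
	\Big( \mathsf{T}\big(1+\tfrac{1-z}{e}\big) \Big/ \mathsf{T}\big(1+\tfrac{1}{e}\big) \Big)^{2\nu}.
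\end{equation*}
It takes the required values, and has degree at most $2\nu b$.
The coefficient of a monomial of degree $i$ is an alternating sum of $2^i$ values of $p$.
The sum of absolute values is therefore at most
$\sum_{i \leqslant 2\nu b} \binom{e}{i} 2^i \leqslant (2e+1)^{2\nu b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{switch_theorem}]
The tables are independent of the keys, and have the same distribution under $\Prob_0$ and $\Prob_j$.
So fix the tables, and thereby all positions in $W$; the estimates below are uniform in this choice.
Let $\Psi$ be any $\{0,1\}$-valued function of the answers.
It has to be shown that $\Prob_0[\Psi=1]-\Prob_j[\Psi=1]=o(1)$.

Put $\nu=\lceil d^{m/5} \rceil$, and expand $\Psi$ over the subsets $Y$ of the given set of queries.
\begin{equation*}
	\Psi=\sum_Y a_Y \prod_{q \in Y} \big(1-Q_m(q)\big)
\end{equation*}
Here $|a_Y| \leqslant 2^{|Y|}$, and so $\sum_Y |a_Y| \leqslant 3^\nu$.

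For $q=(\lambda,\gamma,\rho)$, the answer $Q_m(q)$ is a disjunction of \emph{terms},
one for each cut in $\psi(W_m)$ and each factorization $\gamma=\gamma'\gamma''$ into non-empty parts.
The term states that the prefix of $\lambda\psi(W)\rho$ before the cut is in $L(\gamma')$,
and the suffix after it is in $L(\gamma'')$.
Its \emph{level} is the greatest $i$ for which the cut is in $\psi(W_i)$, so that $m \leqslant i \leqslant n$.
A term of level $i$ is a product of two $\{0,1\}$-valued functions,
the first independent of $y_i$, and the second independent of $x_i$.
The same is then true of any product of terms of level $i$.

There are $O(d^{i+1})$ cuts of each level $i<n$, and $O(d^{1.15n})$ cuts of level $n$.
As $i \geqslant 20$, the queries in $Y$ have $O(\nu d^{1.2i})$ terms of level $i$ in total.
Let $p_{Y,i}$ be the polynomial from Lemma~\ref{chebyshev_lemma} evaluated on these terms,
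with $p_{\varnothing,i}=1$.
The logarithm of the sum of absolute values of its coefficients is
\begin{equation}\label{eq_weight}
	O(\nu^{3/2} d^{0.6i} \log d) = O(d^{0.9i} \log d).
\end{equation}
The product $\prod_{i=m}^n p_{Y,i}$ differs from $\prod_{q \in Y}(1-Q_m(q))$ by at most $4^{-\nu}$.
Hence the function
\begin{equation*}
	\Phi=\frac12 \sum_Y a_Y \prod_{i=m}^n p_{Y,i}
\end{equation*}
satisfies $|2\Phi-\Psi| \leqslant (3/4)^\nu=o(1)$, and in particular $|\Phi| \leqslant 1$.
By~\eqref{eq_weight} and by downward induction on $i$,
the product $p_{Y,i} \ldots p_{Y,n}$ is in $\cF_i(1)$ for large $d$.
Expanding each $p_{Y,m}$ and using $\sum_Y |a_Y| \leqslant 3^\nu$
then shows that $\Phi \in \cF_m(1)$.

For $I \subseteq J$, let $\chi_I=(-1)^{\sum_{i \in I}\omega_i}$.
If $I$ is non-empty and $i$ is its least element,
then $\chi_I$ is the product of $\chi_{i,Z}$, where $Z$ contains all positions of level $i$,
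and a $\pm 1$-valued function of the keys of levels greater than $i$.
By Lemma~\ref{correlation_lemma}, $\Ex[\chi_I]=o(1)$.
Consequently, every value of the vector $(\omega_i)_{i \in J}$ has probability $2^{-r}+o(1)$.

If, furthermore, $j \in I$, then $i \leqslant j \leqslant m$, and so $\Phi \in \cF_i(1)$.
The same lemma gives $\Ex[\chi_I\Phi]=o(1)$, and hence $\Ex[\chi_I\Psi]=o(1)$.
The indicator of the condition defining $\Prob_0$,
minus the indicator of the condition defining $\Prob_j$,
equals $2^{1-r}\sum_{I \ni j}\chi_I$.
Multiplying by $\Psi$, taking expectations,
and dividing by the probabilities $2^{-r}+o(1)$ of the two conditions completes the proof.
\end{proof}

\section{The lower bound}\label{section_bound}

\begin{theorem}\label{bound_theorem}
Every conjunctive or Boolean grammar for $M_t$
has at least $t/c_0$ nonterminal symbols, where $c_0=8 \cdot 576^2$.
\end{theorem}

Let $G$ be a grammar for $M_t$ with $k$ nonterminal symbols.
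If $\omega_j$ is the only switch in $J$ equal to 1, then, by Lemma~\ref{lookup_lemma},
the whole table $\tau_j$ can be read by varying the two ends of the string.
The proof accounts for the ways in which these $td^{3j}$ bits can reach the ends.

A \emph{left end} is a suffix of $\psi(u)$, for some $u \in \{0,1\}^{2n\ell}$,
that includes the images of all bits of $u$, except possibly the first $2\ell$.
A \emph{right end} is a prefix of $\psi(v)\bb^{t-1}$, for some $v \in \{0,1\}^{n\ell}$,
that includes the images of all bits of $v$, except possibly the last $\ell$.
Let $\cQ$ be the set of all queries $(\lambda,\gamma,\rho)$
in which $\lambda$ is a left end and $\rho$ is a right end.

For $j \in J$, a \emph{$j$-box} is specified by two strings,
$u_0 \in \{0,1\}^{2(n-j)\ell}$ and $v_0 \in \{0,1\}^{(n-j)\ell}$.
It consists of all queries in $\cQ$
in which $\lambda$ ends with $\psi(u_0)$ and $\rho$ begins with $\psi(v_0)$.
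The $j$-boxes partition $\cQ$ into sets of equal size.
If $j$ and $20j$ are both in $J$, then each $20j$-box is a disjoint union of $d^{60j}/d^{3j}$ $j$-boxes.

The strings in $\psi(\{0,1\}^p)$ have at most $2 \cdot 576 \cdot 2^p$ distinct prefixes,
and the same bound holds for suffixes.
Therefore, a $j$-box has at most $\kappa d^{3j}$ elements,
where $\kappa$ is $1152(1152+4t)$ times the number of conjuncts in $G$.
It is essential that $\kappa$ does not depend on $r$.
For a box $\cB$, write $Q_m(\cB)$ for the vector of all answers $Q_m(q)$ with $q \in \cB$.

The following lemma is the only place where the number of nonterminal symbols is used.

\begin{lemma}\label{decoding_lemma}
For every $j \in J$ and every $j$-box $\cB$,
there is a function $\Gamma$ of the keys and the tables,
with at most $2^{(c_0k+o(1))d^{3j}}$ values,
such that, under $\Prob_j$, the table $\tau_j$ is determined by $\Gamma$ and $Q_j(\cB)$.
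\end{lemma}
\begin{proof}
Let $\cB$ be specified by $u_0$ and $v_0$, and consider the strings
\begin{equation*}
	\psi(u' u_0 W v_0 v') \, \bb^{t-1},
	\qquad \text{with } u' \in \{0,1\}^{2j\ell} \text{ and } v' \in \{0,1\}^{j\ell}.
\end{equation*}
Call a substring of any of them \emph{long} if it covers the image of the core $W_j$.
Long substrings are of the form $\lambda'\psi(W_j)\rho'$, and are indexed by the pairs $(\lambda',\rho')$.
The set of these pairs depends only on $\cB$ and on the keys of levels $1, \ldots, j$.
Call $\lambda'$ \emph{complete} if it extends beyond $\psi(W)$ by a left end,
and call $\rho'$ complete if it extends beyond $\psi(W)$ by a right end.

On each side of $W_j$, the string $W$ has
$\sum_{i=1}^j (d^i+d^{i-1}+3d^i-2)=(4+o(1))d^j$ symbols,
whereas $u_0$ and $v_0$ have length $O(\log d)$.
By the above count of prefixes and suffixes:
\begin{itemize}
\item
	there are at most $(2 \cdot 576+o(1))d^{2j}$ strings $\lambda'$,
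	of which $O(d^j+d^{2j-2})=o(d^{2j})$ are incomplete;
\item
	there are $O(d^j)$ strings $\rho'$,
	of which at most $(4 \cdot 576+o(1))d^j+O(d^{j-1})$ are incomplete.
\end{itemize}
Thus at most $(c_0+o(1))d^{3j}$ pairs have an incomplete component.
Let $\Gamma$ consist of the keys of levels $1, \ldots, j$, which take $O(d^j)$ bits,
and of the profiles of the long substrings for these pairs, which take $k$ bits each.

Every remaining long substring is of the form $w=\lambda\psi(W)\rho$,
where $(\lambda,\gamma,\rho) \in \cB$ for all conjuncts $\gamma$.
Their profiles are recovered from $\Gamma$ and $Q_j(\cB)$ in the order of increasing $|\lambda|+|\rho|$.
By Lemma~\ref{profile_lemma}, it is enough to decide, for each $\gamma$,
whether $w$ has a proper partition by $\gamma$.
A partition with a cut in $\psi(W_j)$ is always proper,
and $Q_j(\lambda,\gamma,\rho)$ tells whether there is one.
In any other proper partition, one factor is a shorter long substring, whose profile is already known.
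All other factors lie outside $\psi(W_j)$, and hence are known strings.
So the existence of such a partition can be decided as well.

Under $\Prob_j$, Theorem~\ref{witness_theorem} and Lemma~\ref{lookup_lemma} show that
$\tau_j(u',s,v')=1$ if and only if the initial symbol of $G$
is in the profile of the long substring $\psi(u'u_0Wv_0v')\bb^{t-s}$.
\end{proof}

A $j$-box has too many queries for Theorem~\ref{switch_theorem} to apply to $Q_j(\cB)$,
but the theorem does apply to $Q_{20j}(\cB)$.
The difference between the two is measured by
\begin{equation*}
	\delta_j = \avg_{q \in \cQ} \, \Prob_0\big[Q_j(q) \neq Q_{20j}(q)\big].
\end{equation*}
The answers to a query are monotone in the level, so they change at most once. Hence
\begin{equation}\label{eq_delta}
	\sum_{j \in J} \delta_j \leqslant 1.
\end{equation}
For the same reason, the vector $V(q)=(Q_{20i}(q))_{i \in J}$ takes at most $r+1$ values.
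Let $V(\cB)=(V(q))_{q \in \cB}$.
Denote by $\Ent_0$ and $\Ent_j$ the Shannon entropy, in bits, under $\Prob_0$ and $\Prob_j$,
and let $\eta(p)=-p\log_2 p-(1-p)\log_2(1-p)$.

\begin{lemma}\label{entropy_lemma}
For every $j \in J$, with the average taken over all $j$-boxes,
\begin{equation*}
	\avg_{\cB} \, \Ent_0\big(\tau_j \mid V(\cB)\big)
	\leqslant \big(c_0k+\kappa\,\eta(\delta_j)+o(1)\big) d^{3j}.
\end{equation*}
\end{lemma}
\begin{proof}
For $q \in \cQ$, let
\begin{equation*}
	p_q=\Prob_j\big[Q_j(q) \neq Q_{20j}(q)\big]=\Prob_j\big[Q_j(q)=1\big]-\Prob_j\big[Q_{20j}(q)=1\big].
\end{equation*}
Apply Theorem~\ref{switch_theorem} to the single query $q$, once with $m=j$ and once with $m=20j$.
It shows that replacing $\Prob_j$ with $\Prob_0$ changes $p_q$ by $o(1)$, uniformly in $q$.
Thus the average of $p_q$ over $\cQ$ is $\delta_j+o(1)$.

The vector $Q_j(\cB)$ is determined by $Q_{20j}(\cB)$ and by the bits $Q_j(q)-Q_{20j}(q)$.
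Therefore, by Lemma~\ref{decoding_lemma},
\begin{equation*}
	\Ent_j\big(\tau_j \mid Q_{20j}(\cB)\big) \leqslant (c_0k+o(1))d^{3j}+\sum_{q \in \cB}\eta(p_q).
\end{equation*}
Since $\eta$ is concave and uniformly continuous,
the average of the last sum over all $j$-boxes is at most $\kappa d^{3j}(\eta(\delta_j)+o(1))$.

For large $d$, a $j$-box has at most $\kappa d^{3j} \leqslant d^{20j/5}$ queries.
By Theorem~\ref{switch_theorem} with $m=20j$,
the distributions of the pair $(\tau_j,Q_{20j}(\cB))$ under $\Prob_j$ and $\Prob_0$ are at distance $o(1)$.
This pair consists of $O(d^{3j})$ bits.
If two distributions on $b$-bit strings are at total variation distance $\delta$,
then their entropies differ by at most $\delta b+1$,
by Fano's inequality applied to an optimal coupling.
Using this for the pair and for its second component gives
\begin{equation*}
	\Ent_0\big(\tau_j \mid Q_{20j}(\cB)\big) = \Ent_j\big(\tau_j \mid Q_{20j}(\cB)\big)+o(d^{3j}).
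\end{equation*}
It remains to note that $Q_{20j}(\cB)$ is a part of $V(\cB)$.
\end{proof}

All $r$ tables are now considered under the same distribution $\Prob_0$,
and the information about them has to fit into the same vectors $V(q)$.

\begin{proof}[Proof of Theorem~\ref{bound_theorem}]
For $j \in J$, let $\tau_{<j}$ be the list of all tables $\tau_i$ with $i<j$.
Averaging over all $j$-boxes, define
\begin{align*}
	a_j &= d^{-3j} \avg_{\cB} \, \Ent_0\big(V(\cB) \mid \tau_{<j}\big), \\
	b_j &= d^{-3j} \avg_{\cB} \, \Ent_0\big(V(\cB) \mid \tau_{<j}, \tau_j\big).
\end{align*}
The tables are uniform and independent, so $\Ent_0(\tau_j \mid \tau_{<j})=td^{3j}$.
By the symmetry of mutual information and by Lemma~\ref{entropy_lemma},
\begin{equation}\label{eq_step}
	a_j-b_j
	= t-d^{-3j} \avg_{\cB} \, \Ent_0\big(\tau_j \mid V(\cB), \tau_{<j}\big)
	\geqslant t-c_0k-\kappa\,\eta(\delta_j)-o(1).
\end{equation}

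If $j$ and $20j$ are both in $J$, then $\tau_{<20j}=(\tau_{<j},\tau_j)$,
and each $20j$-box is a disjoint union of $d^{60j}/d^{3j}$ $j$-boxes.
By the subadditivity of entropy, $a_{20j} \leqslant b_j$.
Furthermore, $a_{20} \leqslant \kappa\log_2(r+1)$, and all $b_j$ are non-negative.
The sum of the left-hand sides of~\eqref{eq_step} over all $j \in J$
is therefore at most $\kappa\log_2(r+1)$.

The function $\eta$ is concave, and increasing on $[0,\frac12]$.
So~\eqref{eq_delta} implies that $\sum_{j \in J}\eta(\delta_j) \leqslant r\,\eta(1/r)$.
Summing~\eqref{eq_step} over $J$, dividing by $r$, and letting $\ell \to \infty$ gives
\begin{equation*}
	t-c_0k \leqslant \kappa\Big(\frac{\log_2(r+1)}{r}+\eta\Big(\frac1r\Big)\Big).
\end{equation*}
This holds for every $r \geqslant 2$, with the same $\kappa$.
The right-hand side tends to zero as $r$ grows, and hence $t \leqslant c_0k$.
\end{proof}

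\section{Strictness of the hierarchies}\label{section_hierarchy}

By Theorems~\ref{witness_theorem} and~\ref{bound_theorem},
the least number of nonterminal symbols needed for $M_t$ lies between $t/c_0$ and $t$, in both families.
In particular, no fixed number of nonterminal symbols in a Boolean grammar
is sufficient even for the conjunctive languages.
Since each language of the sequence is obtained from the previous one by adding a single symbol,
no level of either hierarchy is skipped.

\begin{theorem}\label{hierarchy_theorem}
For every $k \geqslant 1$, there is a language over $\{0,1\}$
that has a Boolean grammar with $k+1$ nonterminal symbols,
but no Boolean grammar with at most $k$.
The same holds for conjunctive grammars.
\end{theorem}
\begin{proof}
Fix one of the two families.
By Theorem~\ref{bound_theorem}, there is a least $t$
for which $M_t$ has no grammar in this family with at most $k$ nonterminal symbols.
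By Theorem~\ref{witness_theorem}, $t>1$.
Then $M_{t-1}$ has a grammar with at most $k$ nonterminal symbols,
and, by the same theorem, $M_t$ has a grammar with at most $k+1$.
\end{proof}

The lower bound also bears on the conjunctive analogue of Greibach's hardest language~\cite{Greibach}.

\begin{oldtheorem}[Okhotin~\cite{ConjunctiveHardest}]
There is a conjunctive language $L_0$ such that every conjunctive language without the empty string
equals $h^{-1}(L_0)$ for some homomorphism $h$.
\end{oldtheorem}

Thus all languages $M_t$ are inverse homomorphic images of one language,
which has a fixed conjunctive grammar and a fixed Boolean grammar.

\begin{corollary}
For all sufficiently large $k$,
the family of languages described by conjunctive grammars with at most $k$ nonterminal symbols
is not closed under inverse homomorphisms.
The same holds for Boolean grammars.
\end{corollary}

\section{Conclusion}

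The number of nonterminal symbols induces a strict hierarchy
for conjunctive and for Boolean grammars over every alphabet with at least two symbols.
The case of a one-symbol alphabet remains open.
The above argument needs random keys and tables whose total length is polynomially related to the length of the string,
and a unary string cannot hold that much information.

Another question is whether a fixed number of nonterminal symbols in a Boolean grammar
is enough for all context-free languages.
The grammars $G_s$ use conjunction both to compute the switches and to apply them,
and so a negative answer would apparently need different witnesses.

\end{document}
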